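\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slr}{\mathfrak{sl}(2,\bR)}
\newcommand{\glr}{\mathfrak{gl}(2,\bR)}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
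\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adiag}{\operatorname{antidiag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\he}{\hat e}
\newcommand{\hf}{\hat f}
\newcommand{\w}{\wedge}

\begin{document}

\title[Non-solvable Lie algebras and holonomy $\G_2^*$]{Parallel structures on non-solvable Lie algebras and non-aspherical compact manifolds with holonomy $\G_2^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct metrics with holonomy equal to $\G_2^*$ on products of the three-sphere with mapping tori of hyperbolic automorphisms of the three-torus. To our knowledge, these are the first compact manifolds with this holonomy which are not aspherical. We also obtain compact examples with non-amenable fundamental group and arbitrarily large first Betti number. All of them come from a complete classification of the non-solvable unimodular Lie algebras admitting a parallel $\G_2^*$-structure. Every Lie algebra in the resulting list carries such a structure with full holonomy.
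\end{abstract}

\maketitle

\section{Introduction}

The split real form $\G_2^*\subset\SO_0(3,4)$ of the complex Lie group of type $\G_2$ is the stabilizer of a three-form on $\bR^7$ with open $\GL(7,\bR)$-orbit. A $\G_2^*$-structure on a seven-manifold is a three-form $\varphi$ which is of this type at each point. It determines a metric $g_\varphi$ of signature $(3,4)$, and it is parallel exactly when $\varphi$ and its Hodge dual $\star_\varphi\varphi$ are closed \cite{Br}. The metric is then Ricci-flat and its holonomy lies in $\G_2^*$.

For the compact real form $\G_2$, Ricci-flatness has strong consequences. Homogeneous examples are flat \cite{AK}, so no non-solvable Lie group has a left-invariant parallel $\G_2$-structure \cite{M}. A compact manifold with holonomy $\G_2$ has finite fundamental group and no non-zero Killing field \cite{J}. Even for a compact manifold with a $\G_2$-structure which is only calibrated, i.e.\ closed, the identity component of the automorphism group is Abelian \cite{PR}.

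One would like to know how much of this remains true for $\G_2^*$, and which compact manifolds carry a metric with this holonomy. Kath \cite{K} found non-flat symmetric spaces with parallel $\G_2^*$-structures. Freibert \cite{F} classified the almost Abelian Lie algebras with such structures, for which the holonomy is Abelian and at most two-dimensional. Further proper subgroups of $\G_2^*$ are realized by left-invariant metrics in \cite{FK} and \cite{BFK}. The full group was realized by Fino and Luj\'an \cite{FL} on a nilpotent Lie group. The resulting nilmanifolds are the only compact manifolds with holonomy $\G_2^*$ that we know of in the literature. Like all nilmanifolds of a given dimension, they are aspherical, their fundamental groups are nilpotent, and their Betti numbers are bounded.

We show that none of these three properties is forced by the holonomy. Let $M\in\SL(3,\bZ)$ have no eigenvalue which is negative or of modulus one, and let $Q_M$ be the mapping torus of $M$ acting on the three-torus. We prove in Theorem \ref{th:compact} that
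\[
S^3\times Q_M \quad\text{admits a metric with holonomy equal to }\G_2^*.
\]
This manifold is not aspherical, and $\SU(2)$ acts on it freely by automorphisms. The factor $S^3$ may be replaced by any compact quotient of $\SU(2)$ or of $\widetilde{\SL}(2,\bR)$. The second choice gives fundamental groups containing free groups of rank two, and it gives arbitrarily large first Betti numbers. The structures are explicit. In the simplest case one takes non-zero real numbers $d_1,d_2,d_3$ with sum zero, the Lie algebra
\[
de^1=e^{23},\quad de^2=e^{31},\quad de^3=e^{12},\quad df^i=d_i\,t\w f^i,\quad dt=0,
\]
and the three-form
\[
\varphi=2e^{123}+e^{23}\w f^1+e^{31}\w f^2+e^{12}\w f^3-2f^{123}+t\w\sum_{i=1}^3 d_i\,e^i\w f^i .
\]

These examples belong to a classification. In Theorem \ref{th:class}, we determine all non-solvable unimodular Lie algebras with a parallel $\G_2^*$-structure. Since Lie groups with lattices are unimodular, this covers every compact quotient of a non-solvable Lie group with an invariant parallel $\G_2^*$-structure. In particular, every non-aspherical quotient of this kind is covered by $\SU(2)\times(\bR^3\rtimes\bR)$ and has full holonomy. The closest earlier classification is that of Fino and Raffero \cite{FR}, who treated calibrated $\G_2$-structures on the same class of Lie algebras. Their list turns out to be a proper part of ours, and it contains no Lie algebra with a compact Levi factor. All our compact examples have infinite fundamental group. We do not decide whether simply-connected ones exist, and we make no claim about geodesic completeness.

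Our method avoids computing the Hodge star operator. We treat $\star_\varphi\varphi$ as a second unknown closed form, tied to $\varphi$ by a bilinear identity. This identity expresses that $\star_\varphi\varphi$ is the derivative of the volume, as in Hitchin's theory of stable forms \cite{H}. Applied to derivations, it yields a cohomological obstruction, in the spirit of the trace condition of Conti and Rossi \cite{CR} for Einstein metrics. The remaining cases reduce to equations for $3\times3$-matrices. The holonomy is found by a symmetry argument which needs no curvature computation. Geometrically, our main examples are solutions of Hitchin's flow \cite{H}, \cite{CLSS} which move only by automorphisms.

Section \ref{sec:prelim} collects the linear algebra, the obstruction, the holonomy criterion and the list of Lie algebras to be examined. In Section \ref{sec:class}, we construct the structures in Subsections \ref{subsec:family} and \ref{subsec:further} and show in Subsection \ref{subsec:complete} that no other Lie algebra occurs. Compact quotients are discussed in Subsection \ref{subsec:compact}.

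\section{$\G_2^*$-structures and non-solvable Lie algebras}\label{sec:prelim}

\subsection{$\G_2^*$-structures on vector spaces}

A three-form $\varphi$ on a seven-dimensional real vector space $V$ is a \emph{$\G_2^*$-structure} if
\begin{equation}\label{eq:normal}
\varphi=u^{123}+v^{123}+t\w\sum_{i=1}^3u^i\w v^i
\end{equation}
for some basis $(u^i,v^i,t)$ of $V^*$. Up to scaling and ordering, this is a Witt basis in the sense of \cite{K}. The metric $g_\varphi$ is a linear combination of $t^2$ and $\sum u^i\cdot v^i$ with non-zero coefficients. The orbit of $\varphi$ is open, and its stabilizer $\G_2^*$ is connected, absolutely irreducible on $V$ and transitive on null lines; see \cite{Br} and \cite{K}.

\begin{lemma}\label{le:identity}
Let $\varphi$ be a $\G_2^*$-structure on $V$.
\begin{itemize}
\item[(a)] If $X\in V$ is non-zero, then $X\hook\varphi$ is not decomposable.
\item[(b)] A four-form $\psi$ is a non-zero multiple of $\star_\varphi\varphi$ if and only if there is a non-zero seven-form $\vol$ with
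\begin{equation}\label{eq:identity}
(X\hook\varphi)\w\psi=3\,X\hook\vol\qquad\text{for all }X\in V.
\end{equation}
In this case, $\varphi\w\psi=7\,\vol$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $(X\hook\varphi)^2\w\varphi$ is a non-zero multiple of $g_\varphi(X,X)$, which proves (a) for non-null $X$. If $X$ is null, we may assume by transitivity that $X\hook\varphi=u^{23}-t\w v^1$.

Let $\psi=\star_\varphi\varphi$ and $\vol=\frac17\varphi\w\psi\ne0$. By Schur's lemma, $\theta\w(X\hook\varphi)\w\psi$ is a constant multiple of $\theta(X)\vol$ for $\theta\in V^*$. Taking the trace shows that the constant is $3$. Conversely, the forms $\theta\w(X\hook\varphi)$ span $\Lambda^3V^*$ because the orbit of $\varphi$ is open. So \eqref{eq:identity} determines $\psi$ once $\vol$ is given.
\end{proof}

\begin{notation}
Repeated indices are summed from $1$ to $3$, and $\epsilon_{ijk}$ is the sign of the permutation $(ijk)$. For one-forms $e^1,e^2,e^3$ we put
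\[
E:=e^{123},\qquad \he_1:=e^{23},\qquad \he_2:=e^{31},\qquad \he_3:=e^{12},
\]
and we define $F$ and $\hf_i$ in the same way from $f^1,f^2,f^3$. For a matrix $C$ we write $(Cf)^i=C^i_jf^j$.
\end{notation}

We need \eqref{eq:identity} in components. Let $V=\sfr\oplus\rf$, let $e^1,e^2,e^3$ be a basis of $\sfr^*$ and let $0\neq\nu\in\Lambda^4\rf^*$. Any three-form $\varphi$ and any four-form $\psi$ can be written as
\begin{equation}\label{eq:decomp}
\begin{split}
\varphi&=\lambda E+\he_i\w a^i+e^i\w\alpha_i+\kappa,\\
\psi&=E\w b+\he_i\w B^i+e^i\w\beta_i+\mu\nu,
\end{split}
\end{equation}
where $\lambda,\mu\in\bR$, $a^i,b\in\rf^*$, $\alpha_i,B^i\in\Lambda^2\rf^*$ and $\kappa,\beta_i\in\Lambda^3\rf^*$.

\begin{lemma}\label{le:blocks}
Equation \eqref{eq:identity} holds with $\vol=E\w\nu$ if and only if, for all $k,l$ and all $X\in\rf$,
\begin{align}
\delta^k_l(\lambda\mu\nu-a^i\w\beta_i)+a^k\w\beta_l+\alpha_l\w B^k&=3\delta^k_l\,\nu,\tag{I}\\
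\lambda\beta_k+\alpha_k\w b&=\epsilon_{kij}\,a^i\w B^j,\tag{II}\\
\mu\,a^k(X)\,\nu+\epsilon_{kij}(X\hook\alpha_i)\w\beta_j+(X\hook\kappa)\w B^k&=0,\tag{III}\\
a^i(X)\beta_i-(X\hook\alpha_i)\w B^i+(X\hook\kappa)\w b&=-3\,X\hook\nu.\tag{IV}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
e_l\hook\varphi=\lambda\he_l+\epsilon_{ilj}\,e^j\w a^i+\alpha_l,\qquad
X\hook\varphi=a^i(X)\he_i-e^i\w(X\hook\alpha_i)+X\hook\kappa .
\]
Multiply by $\psi$ and separate the parts of degree two and three in the $e^i$. The first product gives (I) and (II), and the second gives (III) and (IV).
\end{proof}

All our examples are built from one model. Let $(e^i,f^i,t)$ be a basis of $V^*$ with dual basis $(e_i,f_i,T)$. For an invertible symmetric real matrix $Y=(Y_{ij})$ with inverse $(Y^{ij})$, set
\begin{equation}\label{eq:model}
\begin{split}
\varphi_Y&:=2E+\he_i\w f^i-2F+t\w Y_{ij}\,e^i\w f^j,\\
\psi_Y&:=Y^{ij}\,\he_i\w\hf_j-t\w\Bigl(\tfrac32E+\he_i\w f^i+e^i\w\hf_i+2F\Bigr).
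\end{split}
\end{equation}
Both forms are invariant under $\SO(Y)$, acting simultaneously on the $e^i$ and the $f^i$.

\begin{lemma}\label{le:model}
The form $\varphi_Y$ is a $\G_2^*$-structure, and $\psi_Y$ is a non-zero multiple of its Hodge dual. The metric is a linear combination, with non-zero coefficients, of $t^2$ and
\[
h_Y:=Y_{ij}\,(e^i\cdot e^j+4\,e^i\cdot f^j+2\,f^i\cdot f^j).
\]
\end{lemma}

\begin{proof}
Put $u^i:=e^i+(2+\sqrt2)f^i$ and $v^i:=e^i+(2-\sqrt2)f^i$. Expanding gives
\[
\varphi_Y=\Bigl(1-\tfrac{3}{2\sqrt2}\Bigr)u^{123}+\Bigl(1+\tfrac{3}{2\sqrt2}\Bigr)v^{123}-\tfrac1{2\sqrt2}\,t\w Y_{ij}\,u^i\w v^j
\]
and $Y_{ij}\,u^i\cdot v^j=h_Y$. Replacing $v^i$ by $Y_{ij}v^j$ and rescaling, we reach the normal form \eqref{eq:normal}. This proves the claims on $\varphi_Y$ and on the metric.

In the notation of \eqref{eq:decomp}, with $\nu:=F\w t$, the pair $(\varphi_Y,\psi_Y)$ has
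\begin{gather*}
\lambda=\mu=2,\qquad a^i=f^i,\qquad \alpha_i=-Y_{ij}\,t\w f^j,\qquad \kappa=-2F,\\
b=\tfrac32t,\qquad B^i=Y^{ij}\hf_j-t\w f^i,\qquad \beta_i=t\w\hf_i .
\end{gather*}
Here $a^k\w\beta_l=\alpha_l\w B^k=\delta^k_l\nu$, so (I) holds. Both sides of (II) equal $2t\w\hf_k$. For $X=f_n$, the left sides of (III) and (IV) are $(2-2)\delta^k_n\nu$ and $(1-1-3)\,t\w\hf_n$. For $X=T$ they are $0$ and $3F$, since $Y$ is symmetric. Hence Lemma \ref{le:identity} (b) applies.
\end{proof}

\subsection{$\G_2^*$-structures on Lie algebras}

We identify forms on a Lie algebra $\g$ with left-invariant forms on the associated simply-connected Lie group, and the word \emph{holonomy} refers to that group. A derivation $D$ of $\g$ acts on $\Lambda^\bullet\g^*$ as the derivation with $D.\theta=\theta\circ D$ for $\theta\in\g^*$. This action commutes with $d$.

\begin{lemma}\label{le:derivation}
Let $\varphi$ be a parallel $\G_2^*$-structure on a unimodular Lie algebra, and let $\psi$ and $\vol$ be as in \eqref{eq:identity}. For every derivation $D$ we have
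\[
(D.\varphi)\w\psi=3\tr(D)\,\vol,
\]
and the left side depends only on the cohomology class of $D.\varphi$. In particular, $\tr(D)=0$ if $D.\varphi$ is exact.
\end{lemma}

\begin{proof}
The formula follows from \eqref{eq:identity} by linearity in $D$. The form $\psi$ is closed, and on a unimodular Lie algebra exact forms of top degree vanish.
\end{proof}

Next, we recall how the holonomy is computed. The Levi-Civita connection gives endomorphisms $\nabla_X$ of $\g$, which lie in $\g_2^*$ if $\varphi$ is parallel. By \cite[Chapter X, Corollary 4.2]{KN}, the holonomy algebra is the smallest subspace which contains all
\[
R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}
\]
and is stable under all commutators $[\nabla_X,\cdot\,]$. It follows that \emph{having holonomy $\G_2^*$ is an open condition} in any continuous family of Lie algebras with parallel $\G_2^*$-structures.

\begin{lemma}\label{le:holonomy}
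Let $\varphi_Y$ be parallel on a Lie algebra $\g$. Assume the following:
\begin{itemize}
\item[(i)] $dt=0$, $T\hook de^i=0$ and $T\hook df^i=(Af)^i$, where $YA$ is symmetric and invertible.
\item[(ii)] There is a finite group $\Gamma\subset\SO(Y,\bC)$ without non-zero fixed vectors in $\bC^3$ which, acting simultaneously on the $e^i$ and the $f^i$ and fixing $t$, acts by automorphisms of $\g_\bC$.
\end{itemize}
Then the holonomy of $\varphi_Y$ is $\G_2^*$.
\end{lemma}

\begin{proof}
Write $g$ for the metric. The vector $T$ is non-null and $T^\perp=\ker t$ is an ideal. So the Koszul formula gives
\[
2g(\nabla_XT,Z)=-g([T,X],Z)-g(X,[T,Z])\qquad\text{for }X,Z\in T^\perp .
\]
By (i) and Lemma \ref{le:model}, this bilinear form is a non-zero multiple of $(YA)_{ij}(e^i\cdot f^j+f^i\cdot f^j)$, which is non-degenerate. Hence $X\mapsto\nabla_XT$ is a bijection of $T^\perp$.

Let $\kf\subset(\g_2^*)_\bC$ be the complex Lie algebra generated by all $\nabla_X$. We have just seen that $\dim\kf\ge6$. The group $\Gamma$ preserves $g$ and the bracket, so it normalizes $\kf$. Its fixed space in $\g_\bC$ is $\bC T$.

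Let $P\subset\g_\bC$ be a non-zero subspace invariant under $\kf$ and $\Gamma$, and let $0\ne Z\in P$. Either $g(Z,T)\ne0$, or $g(\nabla_XZ,T)=-g(Z,\nabla_XT)\neq0$ for some $X$. So $P$ contains a vector which is not orthogonal to $T$. Its average over $\Gamma$ is a non-zero multiple of $T$. Thus $P$ contains $T$ and all $\nabla_XT$, and $P=\g_\bC$.

It follows that $\g_\bC$ is spanned by the $\Gamma$-translates of one irreducible $\kf$-module. So it is a direct sum of irreducible $\kf$-modules of equal dimension, which must be $1$ or $7$. In the first case, $\kf$ would consist of commuting semisimple elements and have dimension at most two. Hence $\kf$ is irreducible, and therefore semisimple of rank at most two. Among such Lie algebras, only $\mathfrak{sl}(2,\bC)$ and $(\g_2^*)_\bC$ have a faithful irreducible representation of dimension seven. Since $\dim\kf\geq6$, the $\nabla_X$ generate $\g_2^*$.

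The holonomy algebra is therefore an ideal of the simple Lie algebra $\g_2^*$. If it were zero, then $X\mapsto\nabla_X$ would be a homomorphism, and $\kf$ would have dimension at most seven. So it equals $\g_2^*$.
\end{proof}

\subsection{Non-solvable unimodular Lie algebras}\label{subsec:list}

Let $\eta=(\eta_{ij})$ be a real symmetric $3\times3$-matrix with $\det\eta=1$ and inverse $(\eta^{ij})$. The equations
\begin{equation}\label{eq:simple}
de^i=\eta^{ij}\he_j
\end{equation}
define $\su$ if $\eta$ is definite, and $\slr$ otherwise. The derivations of this Lie algebra are the $\eta$-skew matrices, and they are all inner.

For a real $3\times3$-matrix $C$, let $\rf_C$ be the almost Abelian Lie algebra with
\[
df^i=t\w(Cf)^i,\qquad dt=0.
\]
It is unimodular if and only if $\tr C=0$, and then
\begin{equation}\label{eq:dhat}
d\hf_j=-t\w C^k_j\hf_k .
\end{equation}
Apart from the $\rf_C$, there are exactly two unimodular solvable Lie algebras of dimension four, cf.\ \cite{ABDO} or \cite[Section 4]{FR}. They have the structure equations
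\begin{equation}\label{eq:heis}
df^1=t\w(Cf)^1,\qquad df^2=t\w(Cf)^2,\qquad df^3=f^{12},\qquad dt=0,
\end{equation}
where now $C$ is an invertible trace-free $2\times2$-matrix. We write $\df_4$ if the eigenvalues of $C$ are real, and $\df_4'$ otherwise.

By \cite{T}, cf.\ \cite[Section 3]{FR}, every seven-dimensional non-solvable unimodular Lie algebra is one of the following. Here $\sfr$ stands for $\su$ or $\slr$, and $\h_3$ is the Heisenberg algebra.
\begin{itemize}
\item[(A)] $\h\oplus\bR$, where $\h$ is semisimple, or $\h=\sfr\ltimes\bR^3$ with the adjoint representation, or $\h=\slr\ltimes\h_3$.
\item[(B)] $\sfr\ltimes\bR^4$, where $\bR^4$ has no trivial summand.
\item[(C)] $(\slr\ltimes\bR^2)\oplus\bR^2$.
\item[(D)] $\glr\ltimes\bR^3$, where $\glr$ is embedded block-diagonally in $\mathfrak{sl}(3,\bR)$.
\item[(E)] $\sfr\oplus\rf$, where $\rf$ is $\df_4$, $\df_4'$ or $\rf_C$ with $\tr C=0$.
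\end{itemize}

\section{Classification}\label{sec:class}

The aim of the first three subsections is the following theorem.

\begin{theorem}\label{th:class}
A seven-dimensional non-solvable unimodular real Lie algebra admits a parallel $\G_2^*$-structure if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[(a)] $\su\oplus\rf_C$, where $C$ is trace-free, diagonalizable over $\bC$ and has no eigenvalue in $i\bR$;
\item[(b)] $\slr\oplus\rf_C$, where $C$ is trace-free and invertible, or $C=\diag(1,-1,0)$;
\item[(c)] $\slr\oplus\df_4$;
\item[(d)] $\glr\ltimes\bR^3$.
\end{itemize}
Each of these Lie algebras admits a parallel $\G_2^*$-structure with holonomy $\G_2^*$. In the cases (a) and (b), every parallel $\G_2^*$-structure has holonomy $\G_2^*$ and is, up to a constant factor, one of those in Proposition \ref{pro:family}.
\end{theorem}

\subsection{Structures with almost Abelian radical}\label{subsec:family}

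We call a triple $(\eta,A,W)$ of real $3\times3$-matrices \emph{admissible} if
\begin{itemize}
\item $\eta$ is symmetric with $\det\eta=1$;
\item $A$ is invertible, trace-free and $\eta$-self-adjoint;
\item $W$ is $\eta$-skew and commutes with $A$.
\end{itemize}
Such a triple defines a Lie algebra $\g(\eta,A,W)$ by
\begin{equation}\label{eq:family}
de^i=\eta^{ij}\he_j+t\w(We)^i,\qquad df^i=t\w\bigl((A+W)f\bigr)^i,\qquad dt=0 .
\end{equation}
Since $W$ is an inner derivation of the Lie algebra $\sfr$ given by \eqref{eq:simple}, we have
\[
\g(\eta,A,W)\cong\sfr\oplus\rf_{A+W}.
\]

\begin{proposition}\label{pro:family}
Let $(\eta,A,W)$ be admissible and put $Y:=\eta A$. Then $\varphi_Y$ is a parallel $\G_2^*$-structure on $\g(\eta,A,W)$ with holonomy $\G_2^*$.
\end{proposition}

\begin{proof}
On the simply-connected Lie group, write $t=ds$. The matrices $\exp(-sW)$ lie in $\SO(\eta)\cap\SO(Y)$. So the coframe $(\exp(-sW)e,\exp(-sW)f,t)$ satisfies \eqref{eq:family} with $W=0$, and $\varphi_Y$ has the same expression in it. Thus the structure is locally isomorphic to the one with $W=0$. As both are real-analytic, we may assume $W=0$.

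The forms $E$ and $F$ are closed. Put $B^j:=Y^{jk}\hf_k-t\w f^j$. By \eqref{eq:dhat} and $AY^{-1}=\eta^{-1}$, we have $\eta_{ij}\,dB^j=-t\w\hf_i$. Therefore
\[
\varphi_Y=2E-2F+d(\eta_{ij}\,e^i\w f^j),\qquad
\psi_Y=\tfrac32E\w t+2F\w t+d(\eta_{ij}\,e^i\w B^j).
\]
Both forms are closed, so $\varphi_Y$ is parallel by Lemma \ref{le:model}.

Suppose that $A$ is diagonalizable over $\bC$. Then it has an $\eta$-orthogonal eigenbasis. Lemma \ref{le:holonomy} applies with the group $\Gamma\cong\bZ_2^2$ of sign changes of determinant one in this basis.

Otherwise, $A$ has real eigenvalues $d,d,-2d$. Its nilpotent part is then $\pm\eta(\cdot,v)v$ for a null vector $v$ in the generalized $d$-eigenspace, which is a Lorentzian plane. Conjugation by a boost in this plane gives an isomorphic structure and makes the nilpotent part as small as we like. The semisimple part of $A$ is admissible and gives holonomy $\G_2^*$. The claim follows since this is an open condition.
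\end{proof}

\begin{lemma}\label{le:matrices}
Up to isomorphism, the Lie algebras $\g(\eta,A,W)$ with admissible $(\eta,A,W)$ are exactly those in Theorem \ref{th:class} (a) and (b).
\end{lemma}

\begin{proof}
Suppose that $W$ is not nilpotent. Then it has eigenvalues $\pm\theta,0$ with $\theta\neq0$ real or imaginary. The eigenvectors for $\theta$ and $-\theta$ are also eigenvectors of $A$, and $\eta$ pairs them non-trivially. So $A$ has the same real eigenvalue $d\ne0$ on both of them, and $A+W$ has the eigenvalues $d\pm\theta$ and $-2d$.

If $\eta$ is definite, then either $W=0$ and $A$ is diagonalizable over $\bR$, or $\theta$ is imaginary. Up to conjugation, this gives precisely the matrices in (a).

Let $\eta$ be indefinite. If $W$ is nilpotent, then $A+W$ is invertible. So $A+W$ can be singular only if $\theta=\pm d$, and then it is conjugate to a multiple of $\diag(1,-1,0)$. This case occurs for
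\begin{equation}\label{eq:special}
\eta=\adiag(1,-1,1),\qquad A=\diag(1,-2,1),\qquad W=\diag(1,0,-1).
\end{equation}
Finally, the real Jordan normal form of an invertible trace-free matrix $C$ has blocks of size at most two. Each block of size two is self-adjoint for a Lorentzian form. So $C$ is self-adjoint for an indefinite $\eta$ with $\det\eta=1$, and we may take $A=C$ and $W=0$.
\end{proof}

\subsection{Two further Lie algebras}\label{subsec:further}

\begin{proposition}\label{pro:further}
The Lie algebras $\slr\oplus\df_4$ and $\glr\ltimes\bR^3$ admit parallel $\G_2^*$-structures with holonomy $\G_2^*$.
\end{proposition}

\begin{proof}
We omit wedge signs in this proof. For $n\in\bR$, let $\g_n$ be given by $dt=0$ and
\begin{gather*}
de^1=e^{12}+te^1,\qquad de^2=e^{13},\qquad de^3=e^{23}-te^3,\\
df^1=2tf^1,\qquad df^2=-2tf^2,\qquad df^3=2nf^{12}.
\end{gather*}
Then $\g_0$ belongs to the triple \eqref{eq:special}, for which $Y=\adiag(1,2,1)$. For $n\neq0$ we have $\g_n\cong\slr\oplus\df_4$. The substitution $e^3\mapsto e^3+ne^1$, $f^3\mapsto f^3+n(e^1+2f^1)$ turns $\varphi_Y$ and $\psi_Y$ into
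\[
\varphi_n=\varphi_Y+n\,(e^{12}f^1+3te^1f^1-2e^1f^{12}),\qquad
\psi_n=\psi_Y-n\,(3e^{12}f^{12}+te^1f^{12}).
\]
So $\varphi_n$ is a $\G_2^*$-structure whose Hodge dual is a multiple of $\psi_n$. As $\varphi_Y$ and $\psi_Y$ are closed on $\g_0$, only $df^3$ contributes to their differentials on $\g_n$. This gives
\[
d\varphi_Y=2n\,(e^{12}+te^1)f^{12},\qquad d\psi_Y=2n\,te^{12}f^{12}.
\]
Moreover,
\begin{align*}
d(e^1f^1)&=e^{12}f^1+3te^1f^1, & d(e^1f^{12})&=(e^{12}+te^1)f^{12},\\
d(e^{12}f^{12})&=te^{12}f^{12}, & d(te^1f^{12})&=-te^{12}f^{12}.
\end{align*}
Hence $d\varphi_n=0$ and $d\psi_n=0$. The holonomy is $\G_2^*$ for $n=0$, and so also for small $n\neq0$.

The Lie algebra $\glr\ltimes\bR^3$ has the structure equations $dt=0$ and
\begin{gather*}
de^1=e^{12},\qquad de^2=e^{13},\qquad de^3=e^{23},\qquad df^2=-3tf^2,\\
df^1=\tfrac12e^2f^1-\tfrac1{\sqrt2}e^3f^3+\tfrac32tf^1,\qquad
df^3=-\tfrac12e^2f^3+\tfrac1{\sqrt2}e^1f^1+\tfrac32tf^3 .
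\end{gather*}
Take $Y=\adiag(1,3,1)$. The forms $E$ and $F$ are closed, and
\begin{align*}
\varphi_Y&=2E-2F+d\bigl(\tfrac23e^1f^3+\tfrac23e^3f^1-e^2f^2\bigr),\\
\psi_Y&=d\bigl(\tfrac23e^1f^{23}+\tfrac23e^3f^{12}-\tfrac13e^2f^{31}\bigr)-t\,\bigl(\varphi_Y-\tfrac12E+4F\bigr).
\end{align*}
So $\varphi_Y$ is parallel. Lemma \ref{le:holonomy} applies with $A=\diag(\frac32,-3,\frac32)$ and the group $\Gamma\cong S_3$ generated by $-\adiag(1,1,1)$ and $\diag(\zeta,1,\zeta^{-1})$, where $\zeta=e^{2\pi i/3}$.
\end{proof}

\subsection{Completeness of the list}\label{subsec:complete}

We first dispose of three of the types in Subsection \ref{subsec:list}.

\begin{proposition}\label{pro:ABC}
No Lie algebra of type (A), (B) or (C) admits a parallel $\G_2^*$-structure.
\end{proposition}

\begin{proof}
By Lemma \ref{le:derivation}, it suffices to find, for each class in $H^3(\g)$, a derivation with non-zero trace which annihilates this class. We use the isomorphism
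\[
H^\bullet(\sfr\ltimes\rf)\cong H^\bullet(\sfr)\otimes H^\bullet(\rf)^{\sfr}
\]
of Hochschild and Serre \cite{HS}.

In type (A) we have $H^2(\h)=0$, so $H^3(\g)=H^3(\h)$, and we take the projection to the summand $\bR$. In type (B), $\Lambda^3(\bR^4)^*\cong\bR^4$ has no invariants. So $H^3(\g)=H^3(\sfr)$, and we take the projection to $\bR^4$. In type (C), every class is represented by $\lambda E+\omega\w\theta$, where $\omega$ is the area form of the standard module and $\theta$ is a one-form on the centre. We take an endomorphism $D$ of the centre with $\tr D=1$ and $\theta\circ D=0$.
\end{proof}

For the rest of this subsection, let $\varphi$ be a parallel $\G_2^*$-structure on a Lie algebra $\sfr\oplus\rf$ of type (E), with $\sfr$ given by \eqref{eq:simple}. Let $\psi$ be a non-zero multiple of $\star_\varphi\varphi$, write $\vol=E\w\nu$, and decompose $\varphi$ and $\psi$ as in \eqref{eq:decomp}. Rescaling $\psi$ rescales $\nu$ by the same factor. We lower and raise the indices of $a^i$ and $B^i$ with $\eta$.

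Since $\varphi$ and $\psi$ are closed,
\begin{equation}\label{eq:closed}
\alpha_i=-da_i,\qquad \beta_i=-dB_i,\qquad db=0 .
\end{equation}
As $\rf$ is unimodular, $d(a_i\w B_j)=0$. So we can define a matrix $S$ by
\[
S_{ij}\,\nu:=\alpha_i\w B_j=a_i\w\beta_j .
\]
With $\tr S:=\eta^{ij}S_{ij}$, equation (I) reads $(\lambda\mu-\tr S)\eta+S+S^t=3\eta$. Taking the trace gives $\tr S=3(\lambda\mu-3)$, and hence
\begin{equation}\label{eq:S}
S+S^t=2(\lambda\mu-3)\,\eta .
\end{equation}
The form $\varphi$ is cohomologous to $\lambda E+\kappa$. So $\varphi\w\psi=7\vol$ and Lemma \ref{le:derivation} give
\begin{equation}\label{eq:kappa}
b\w\kappa=(7-\lambda\mu)\,\nu,\qquad b\w D.\kappa=3\tr(D)\,\nu
\end{equation}
for every derivation $D$ of $\rf$.

\begin{proposition}\label{pro:abelian}
Let $\rf=\rf_C$. Then a constant multiple of $\varphi$ is isomorphic to one of the structures in Proposition \ref{pro:family}.
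\end{proposition}

\begin{proof}
Let $\uf\subset\rf$ be the Abelian ideal $\ker t$, and identify $\uf^*$ with the span of the $f^i$. By \eqref{eq:closed}, the forms $\alpha_i$ and $\beta_i$ are divisible by $t$. So is $X\hook\alpha_i$ for $X\in\uf$. Write $\kappa=cF+t\w\kappa'$ with $\kappa'\in\Lambda^2\uf^*$. Let $D$ be the derivation which is the identity on $\uf$ and annihilates $T$.

\emph{Step 1: $c\neq0$.} If $c=0$, then $D.\kappa=2\kappa$. So \eqref{eq:kappa} gives $\lambda\mu=\frac52$, and in particular $\mu\ne0$. Choose $0\neq X\in\uf$ with $X\hook\kappa'=0$. Then (III) yields $a^k(X)=0$ for all $k$. Thus $X\hook\varphi=-e^i\w(X\hook\alpha_i)$ is divisible by $t$, which contradicts Lemma \ref{le:identity} (a).

\emph{Step 2: normalizations.} Adding multiples of $t$ to the $f^i$ does not change the structure equations, and in this way we achieve $\kappa=cF$. With respect to the new splitting we have $D.\kappa=3\kappa$. So \eqref{eq:kappa} and \eqref{eq:S} give
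\begin{equation}\label{eq:four}
\lambda\mu=4,\qquad S+S^t=2\eta .
\end{equation}
After multiplying $\varphi$ by a constant, we may assume $\lambda=\mu=2$. For $X\in\uf$, equation (IV) says that $(X\hook F)\w b$ is divisible by $t$. Hence $b\in\bR t$.

Write $a^i=p^i+w^it$ and $B^i=x^i+t\w q^i$, where $p^i,q^i\in\uf^*$, $w^i\in\bR$ and $x^i\in\Lambda^2\uf^*$. For $X\in\uf$, equation (III) becomes $2p^k(X)\nu=q^k(X)\,\kappa\w t$. So $q^k=\gamma p^k$, where $\gamma$ is defined by $2\nu=\gamma\,\kappa\w t$. Now (II) splits into
\begin{equation}\label{eq:split}
\epsilon_{kij}\,p^i\w x^j=0,\qquad 2\beta_k=t\w\epsilon_{kij}\,(w^ix^j-\gamma\,p^i\w p^j).
\end{equation}
Multiply the second equation by $p^k$ and sum over $k$. The term containing $w$ vanishes by the first equation, and $\tr S=3$. We obtain
\[
\nu=\gamma\,t\w p^{123}.
\]
Hence the $p^i$ form a basis of $\uf^*$, and after conjugating $C$ we may assume $f^i=p^i$. Rescale $\psi$ so that $\nu=F\w t$. Then $\gamma=-1$ and $\kappa=-2F$.

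\emph{Step 3: the matrix equations.} Write $x^i=x^{ij}\hf_j$. By the first equation in \eqref{eq:split}, the matrix $x$ is symmetric. By \eqref{eq:dhat} and \eqref{eq:closed}, we have $\beta_k=t\w(\eta xC^t)_{kj}\hf_j$, and therefore $S^t=\eta xC^t\eta$. Put
\[
\Omega_{kj}:=\epsilon_{kij}w^i,\qquad W:=-\tfrac12\eta^{-1}\Omega ,
\]
so that $W$ is $\eta$-skew. The second equations in \eqref{eq:split} and \eqref{eq:four} become
\[
xC^t+Wx=\eta^{-1},\qquad xC^t+Cx=2\eta^{-1}.
\]
Adding the first of these to its transpose and using the second gives $Wx+xW^t=0$. Subtracting the first from the second gives $(C-W)x=\eta^{-1}$. So $A:=C-W$ is invertible and trace-free, and $\eta A=x^{-1}$ is symmetric. Moreover, $Wx\eta=-xW^t\eta=x\eta W$, so $W$ commutes with $A^{-1}=x\eta$. Thus $(\eta,A,W)$ is admissible.

\emph{Step 4: the coframe.} We have found
\[
\varphi=2E+\he_i\w(f^i+w^it)-2F+t\w(\eta C)_{ij}\,e^i\w f^j .
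\]
Replace $e^i$ by $e^i+\frac12w^it$. This changes $2E$ into $2E+w^i\,t\w\he_i$, and $\he_k$ into $\he_k+\frac12\,t\w\Omega_{kj}e^j$. In the new coframe, the structure equations are \eqref{eq:family} and $\varphi=\varphi_{\eta A}$.
\end{proof}

\begin{proposition}\label{pro:heis}
If $\rf$ is $\df_4$ or $\df_4'$, then $\sfr=\slr$ and $\rf=\df_4$.
\end{proposition}

\begin{proof}
We use the structure equations \eqref{eq:heis} and normalize $\nu=F\w t$. Let $P$ be the span of $f^1$ and $f^2$. We also write $C$ for the endomorphism of $P$ with $d\theta=t\w C\theta$, and we define $\langle\cdot,\cdot\rangle$ on $P$ by $\theta\w\theta'=\langle\theta,\theta'\rangle f^{12}$.

As $b$ is closed, $b\in\bR t$. The derivation $D=\diag(1,1,2,0)$ has trace $4$ and satisfies $b\w D.\kappa=4\,b\w\kappa$. So \eqref{eq:kappa} and \eqref{eq:S} give $b\w\kappa=3\nu$ and $S+S^t=2\eta$. For $X\in\ker t$ it follows that $(X\hook\kappa)\w b=-3X\hook\nu$, and (IV) reduces to
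\begin{equation}\label{eq:IV}
a^i(X)\beta_i=(X\hook\alpha_i)\w B^i .
\end{equation}

Write
\[
a_i=p_i+\xi_if^3+w_it,\qquad B_i=(y_i+m_it)\w f^3+B_i',
\]
where $p_i,y_i\in P$ and $B_i'$ does not involve $f^3$. The $B_i'$ are closed, so
\[
\alpha_i=-t\w Cp_i-\xi_if^{12},\qquad \beta_i=-t\w Cy_i\w f^3+m_i\,t\w f^{12},
\]
and
\begin{equation}\label{eq:Sheis}
S_{ij}=\langle Cp_i,y_j\rangle+\xi_im_j .
\end{equation}

Equation \eqref{eq:IV} for $X=f_3$ gives $\xi^iy_i=0$ and $\xi^im_i=0$. Hence $S_{ij}\xi^j=0$. The vector $\xi$ is non-zero, since otherwise $f_3\hook\varphi=f_3\hook\kappa$ would be a two-form in the three variables $f^1,f^2,t$ and so decomposable. Now $S+S^t=2\eta$ shows that $\xi$ is a null vector. So $\sfr=\slr$. Moreover, $\eta^{-1}S-I_3$ is $\eta$-skew and has the eigenvalue $-1$. Therefore $\eta^{-1}S$ has the eigenvalues $0,1,2$.

The endomorphisms given by the two summands in \eqref{eq:Sheis} both annihilate $\xi$, and the second has image in $\bR\xi$. So the first one also has the eigenvalues $0,1,2$. It factors through $P$, and composing its two factors in the opposite order shows that
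\[
\Phi:P\to P,\qquad \Phi(\theta)=\langle Cp^i,\theta\rangle\,y_i ,
\]
has the eigenvalues $1$ and $2$.

Finally, take $X\in\{f_1,f_2\}$ in \eqref{eq:IV} and compare the terms containing $f^3$. Using $\xi^iy_i=0$ and $\xi^im_i=0$, we get
\[
Cp^i\otimes y_i+p^i\otimes Cy_i=0 .
\]
Since $C$ is trace-free, it is skew for $\langle\cdot,\cdot\rangle$, and it follows that $\Phi$ commutes with $C$. So $C$ preserves the two real eigenlines of $\Phi$, and $\rf=\df_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
By Lemma \ref{le:matrices} and Propositions \ref{pro:family} and \ref{pro:further}, the Lie algebras in (a)--(d) admit parallel $\G_2^*$-structures with holonomy $\G_2^*$. Conversely, Proposition \ref{pro:ABC} leaves only the types (D) and (E) of Subsection \ref{subsec:list}, and type (D) is case (d). In type (E), Proposition \ref{pro:heis} leaves case (c) and the Lie algebras $\sfr\oplus\rf_C$. For the latter, Proposition \ref{pro:abelian} and Lemma \ref{le:matrices} give (a) and (b), together with the last assertion of the theorem.
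\end{proof}

\subsection{Compact quotients}\label{subsec:compact}

For $M\in\SL(3,\bZ)$, let $Q_M$ be the mapping torus of the induced automorphism of $\bR^3/\bZ^3$.

\begin{theorem}\label{th:compact}
Let $M\in\SL(3,\bZ)$ have no eigenvalue which is negative or of modulus one. Let $N$ be a compact quotient of $\SU(2)$ or of $\widetilde{\SL}(2,\bR)$ by a discrete subgroup. Then $N\times Q_M$ admits a locally homogeneous parallel $\G_2^*$-structure whose holonomy group and restricted holonomy group are both equal to $\G_2^*$. In particular:
\begin{itemize}
\item[(a)] The non-aspherical manifold $S^3\times Q_M$ has a metric with holonomy $\G_2^*$ on which $\SU(2)$ acts freely by isometries preserving the three-form.
\item[(b)] For every $k\geq2$ there is a compact manifold with holonomy $\G_2^*$ and first Betti number $2k+1$ whose fundamental group contains a free group of rank two.
\end{itemize}
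\end{theorem}

\begin{proof}
The characteristic polynomial of $M$ has no root $\pm1$. So it is irreducible over $\mathbb{Q}$, and the eigenvalues of $M$ are distinct. Since none of them is negative, $M=\exp(C)$ for a real matrix $C$. This matrix is trace-free, diagonalizable over $\bC$, and has no eigenvalue in $i\bR$. The simply-connected Lie group $\bR^3\rtimes\bR$ with Lie algebra $\rf_C$ contains the lattice $\bZ^3\rtimes_M\bZ$, and the quotient is $Q_M$.

By Theorem \ref{th:class}, both $\su\oplus\rf_C$ and $\slr\oplus\rf_C$ carry a parallel $\G_2^*$-structure with holonomy $\G_2^*$. Being left-invariant, it descends to $N\times Q_M$. The restricted holonomy group of the quotient is $\G_2^*$. The full holonomy group preserves the three-form, so it is $\G_2^*$ as well.

In (a), the group $\SU(2)$ acts by left translations on the first factor, and $\pi_3(S^3\times Q_M)\cong\bZ$. For (b), let $N$ be the unit tangent bundle of a closed oriented hyperbolic surface of genus $k$. Then $b_1(N)=2k$ and $b_1(Q_M)=1$. The group $\pi_1(N)$ surjects onto the surface group, which surjects onto a free group of rank two. So $\pi_1(N)$ contains such a free group.
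\end{proof}

\begin{example}
The companion matrix of $x^3-6x^2+5x-1$ lies in $\SL(3,\bZ)$. It has one eigenvalue in each of the intervals $(0,\frac12)$, $(\frac12,1)$ and $(1,6)$. If $d_1,d_2,d_3$ are the logarithms of these eigenvalues, then the three-form in the introduction defines a metric with holonomy $\G_2^*$ on $S^3\times Q_M$.
\end{example}

The classification also provides a converse to Theorem \ref{th:compact} (a).

\begin{corollary}
Let $G$ be a simply-connected Lie group with a left-invariant parallel $\G_2^*$-structure and a cocompact lattice $\Lambda$. If $\Lambda\backslash G$ is not aspherical, then $G\cong\SU(2)\times(\bR^3\rtimes\bR)$. Moreover, the structure is, up to a constant factor, one of those in Proposition \ref{pro:family}, and its holonomy is $\G_2^*$.
\end{corollary}

\begin{proof}
The group $G$ is unimodular \cite{M} and not contractible. Simply-connected solvable Lie groups are contractible, and so are the simply-connected groups in the cases (b)--(d) of Theorem \ref{th:class}. So we are in case (a).
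\end{proof}

\section*{Appendix}

Table \ref{table} lists all seven-dimensional non-solvable unimodular Lie algebras, with $C$ always trace-free. The second column is Theorem \ref{th:class}. For comparison, the third column gives the result of \cite{FR} on calibrated $\G_2$-structures.

\begin{table}[ht]
\caption{Non-solvable unimodular Lie algebras of dimension seven}\label{table}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
$\g$ & parallel $\G_2^*$-structure & calibrated $\G_2$-structure\\
\hline
$\su\oplus\rf_C$ & iff $C$ is semisimple with no eigenvalue in $i\bR$ & no\\
$\slr\oplus\rf_C$ & iff $\det C\neq0$ or $\rf_C\cong\rf_{\diag(1,-1,0)}$ & iff $\det C\ne0$\\
$\slr\oplus\df_4$ & yes & no\\
$\su\oplus\df_4$, $\sfr\oplus\df_4'$ & no & no\\
$\glr\ltimes\bR^3$ & yes & yes\\
types (A), (B), (C) & no & no\\
\hline
\end{tabular}
\end{table}

\end{document}
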